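\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{claim}{Claim}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\len}{len}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}[2]{\langle #1,#2\rangle}

\title{The second-order term for Sidon set systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F_k(N)$ be the largest size of a family of $k$-subsets of $\{1,\dots,N\}$ in which different pairs have different sumsets.
For fixed $k\ge3$ it is known that $F_k(N)=\binom{N-1}{k-1}+O_k(N^{k-2})$.
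We find the order of the second term for every such $k$.
For $k\ge5$ we prove that $F_k(N)=\binom{N-1}{k-1}-\Theta_k(N^{k-3})$, which improves both the upper and the lower bound.
The case $k=4$ is exceptional, with $F_4(N)=\binom{N-1}{3}-\Theta(N^2)$.
We also determine $F_3(N)$ exactly for all large $N$.
\end{abstract}

\section{Introduction and Results}\label{sec:intro}

In a Sidon set of integers, the sum of two elements determines the two summands; see O'Bryant~\cite{OBryant} for the extensive literature on these sets.
Cilleruelo, Serra and W\"otzel~\cite{CSW} studied the same property with sets in place of integers.

\begin{defn}
A family $\calA$ of sets of integers is a \emph{Sidon system} if $A+B=C+D$ with $A,B,C,D\in\calA$ holds only when $\{A,B\}=\{C,D\}$.
We write $F_k(N)$ for the maximum size of a Sidon system of $k$-subsets of $[N]=\{1,\dots,N\}$.
\end{defn}

They proved that
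\begin{equation}\label{eq:csw}
F_k(N)\le\binom{N-1}{k-1}+N-k\qquad(2\le k<N),
\end{equation}
with equality for $k=2$, and gave the lower bounds $F_3(N)\ge N^2/2-O(N)$ and $F_k(N)=\Omega_k(N^{k-1})$.
Their conjecture that \eqref{eq:csw} is asymptotically sharp was settled by W\"otzel~\cite{W}, who showed, in essence, that $k$-sets with a common minimum and without short additive relations form a Sidon system.
Discarding the sets that have such relations gives
\begin{equation}\label{eq:w}
F_k(N)\ge\binom{N-1}{k-1}-O_k(N^{k-2}).
\end{equation}
To our knowledge, \eqref{eq:csw} and \eqref{eq:w} are the best bounds so far.
They leave open both the order and the sign of the second term, and we determine both.

Let $\varepsilon(N)\in\{0,\dots,4\}$ be given by
\[
\varepsilon(N)=\mathbf 1_{3\mid N-1}+2\cdot\mathbf 1_{4\mid N-1}+\mathbf 1_{4\mid N-2}+\mathbf 1_{5\mid N-1}.
\]
We begin with the upper bounds.

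\begin{thm}\label{thm:upper}
For fixed $k$ and sufficiently large $N$,
\begin{align*}
F_3(N)&\le\binom{N-1}{2}+N-3-\varepsilon(N),\\
F_4(N)&\le\binom{N-1}{3}-\Bigl(\frac{2-\sqrt2}{8}-o(1)\Bigr)N^2,\\
F_k(N)&\le\binom{N-1}{k-1}-\Omega_k(N^{k-3}),\quad k\ge5.
\end{align*}
\end{thm}

The first bound is exact, and the second term in the other two has the correct order.

\begin{thm}\label{thm:lower}
For fixed $k$ and sufficiently large $N$,
\begin{align*}
F_3(N)&=\binom{N-1}{2}+N-3-\varepsilon(N),\\
F_4(N)&\ge\binom{N-1}{3}-\frac{N^2}{4}-O(N),\\
F_k(N)&\ge\binom{N-1}{k-1}-O_k(N^{k-3}),\quad k\ge5.
\end{align*}
\end{thm}

Thus $\binom{N-1}{k-1}-F_k(N)$ has order $N^{k-3}$ for all $k\ge5$, and order $N^2$ for $k=4$.
For $k=3$, equality holds in \eqref{eq:csw} for infinitely many $N$ and fails for infinitely many $N$.

For $k\ge4$, a family of sets with a common minimum cannot improve the order of the error in \eqref{eq:w} (see Section~\ref{sec:final}).
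We therefore keep almost all the sets that have one short relation, and translate them so that their sumsets no longer coincide.
This can be done greedily once each set is known to be subject to a bounded number of constraints.
The main work is to prove this bound.
It comes from Theorem~\ref{thm:structure}, a structural result on the equation $A+B=C+D$ for sets of $k$ points of affine dimension at least $k-2$.

Our proofs do not depend on the results of~\cite{CSW} or~\cite{W}, but several ingredients originate there.
Lemma~\ref{lem:missing} is the argument for \eqref{eq:csw}, and the equalities between $3$-sets and between parallelograms that we use were observed in~\cite{CSW}.
Lemma~\ref{lem:simplex}(i) is a geometric form of W\"otzel's theorem.
The upper bound for $k=4$ adapts the counting argument of Erd\H os and Tur\'an~\cite{ET}.
For the general theory of non-unique decompositions into sumsets, see Fan and Tringali~\cite{FT}.

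After fixing notation in Section~\ref{sec:not}, we prove Theorem~\ref{thm:upper} in Section~\ref{sec:upper}.
Section~\ref{sec:structure} contains the structural result, from which Theorem~\ref{thm:lower} is derived in Section~\ref{sec:lower}.
Section~\ref{sec:final} discusses variants and open questions, and a short case analysis for $3$-sets is left to Appendix~\ref{sec:app}.

\section{Notation}\label{sec:not}

Let $\calD$ be the family of $k$-subsets of $\{0,\dots,N-1\}$ containing $0$, so that $|\calD|=\binom{N-1}{k-1}$.
Every $k$-subset of $[N]$ is uniquely of the form $t+A$ with $A\in\calD$ and $1\le t\le N-\max A$.
As in~\cite{CSW}, we call $A$ a \emph{distance set}, and we call $t$ a \emph{position} of $A$.
For distance sets $A,B,C,D$ and integers $a,b,c,d$,
\begin{equation}\label{eq:split}
(a+A)+(b+B)=(c+C)+(d+D)\iff A+B=C+D\ \text{ and }\ a+b=c+d.
\end{equation}
An equality $A+B=C+D$ is \emph{nontrivial} if $\{A,B\}\ne\{C,D\}$.
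A distance set is \emph{present} in a family $\calA$ if one of its translates belongs to $\calA$, and \emph{missing} otherwise.
A \emph{parallelogram} is a set of four distinct elements of the form $\{x,x+u,x+v,x+u+v\}$.

For a positive integer $\lambda$ we write $\tr bc_\lambda=\{0,b\lambda,c\lambda\}$, omitting $\lambda$ when it is clear.
The families
\[
\calG_{3,\lambda}=\{\tr13,\tr23\},\qquad
\calG_{4,\lambda}=\{\tr14,\tr24,\tr34\},\qquad
\calG_{5,\lambda}=\{\tr25,\tr35\}
\]
are called \emph{clusters}.
Distinct clusters are disjoint, and all members of $\calG_{m,\lambda}$ have maximum $m\lambda$.

\section{Upper Bounds for Sidon Systems}\label{sec:upper}

All three bounds are obtained by counting missing distance sets.
Throughout this section, $\calA$ is a Sidon system of $k$-subsets of $[N]$.

\begin{lem}\label{lem:missing}
If $m$ distance sets are missing from $\calA$, then $|\calA|\le\binom{N-1}{k-1}+N-k-m$.
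\end{lem}

\begin{proof}
For each present $A$, let $t_A$ be the least position it takes in $\calA$.
Label every other member $t+A$ of $\calA$ by $t-t_A\in[N-k]$.
If $t+A$ and $t'+B$ had the same label with $A\ne B$, then $(t+A)+(t_B+B)=(t_A+A)+(t'+B)$ would be a nontrivial equality in $\calA$.
So at most $N-k$ members are labelled.
\end{proof}

\begin{prop}\label{prop:up3}
If $k=3$ and $N$ is large, then at least $\varepsilon(N)$ distance sets are missing.
\end{prop}

\begin{proof}
Every $B\in\calG_{m,\lambda}$ satisfies $\tr12_\lambda+B=\{0,\lambda,\dots,(m+2)\lambda\}$.
Hence, if $\tr12_\lambda$ is present, no two members of $\calG_{m,\lambda}$ share a position in $\calA$.

Suppose that $m\lambda=N-1$ with $m\in\{3,5\}$, or that $m\lambda=N-2$ with $m=4$.
Then $\calG_{m,\lambda}$ has more members than available positions, so a set in $\calG_{m,\lambda}\cup\{\tr12_\lambda\}$ is missing.

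Suppose that $4\lambda=N-1$, so that the members of $\calG_{4,\lambda}$ have a single available position.
Then at least two sets in $\calG_{4,\lambda}\cup\{\tr12_\lambda,\tr13_\lambda\}$ are missing.
Otherwise two members of the cluster are present, so $\tr12$ is missing and the other four sets are present.
This is impossible because $\tr13+\tr14=\tr13+\tr24$.

The two cases with $m=4$ exclude each other.
For large $N$, sets named for different values of $m$ are distinct, since they differ in their maximum or in the ratio of their nonzero elements.
The contributions therefore add up to $\varepsilon(N)$.
\end{proof}

\begin{prop}\label{prop:up4}
If $k=4$, then at least $\bigl(\frac{2-\sqrt2}{8}-o(1)\bigr)N^2$ distance sets are missing.
\end{prop}

\begin{proof}
The parallelograms in $\calD$ are the sets $P(u,v)=\{0,u\}+\{0,v\}$ with $u\ne v$ positive and $u+v<N$.
There are $N^2/4+O(N)$ of them.
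Let $\Gamma$ be the graph on the positive integers in which $uv$ is an edge if $P(u,v)$ is present, and for each edge fix a position $t(u,v)=t(v,u)\in[N-u-v]$ taken in $\calA$.
If $v\ne v'$ are common neighbours of $u\ne u'$, then
\[
P(u,v)+P(u',v')=P(u',v)+P(u,v')
\]
is a nontrivial equality.
By \eqref{eq:split}, for fixed $u\ne u'$ the integers $t(u,v)-t(u',v)$ are therefore distinct as $v$ runs over the common neighbours.

Let $\ell=\lceil N^{2/3}\rceil$, fix $0\le r<N$, and let $e_r\le\ell N$ be the sum of the degrees of the vertices in $I=\{r+1,\dots,r+\ell\}$.
For $v\ge1$ and $x\in\Z$ put
\[
n(v,x)=|\{u\in I: uv\in E(\Gamma),\ x\le t(u,v)<x+\ell\}|.
\]
Then $\sum n(v,x)=\ell e_r$.
Moreover, $n(v,x)\neq0$ requires $v\le N-r$ and $1-\ell<x\le N-r-v$, which leaves at most $(N-r)^2/2+\ell N$ pairs $(v,x)$.
Since $\sum_{z\in\Z}\max(0,\ell-|z|)=\ell^2$, the distinctness above gives
\[
\sum_{v,x}n(v,x)^2=\sum_{u,u'\in I}\sum_v\max\bigl(0,\ell-|t(u,v)-t(u',v)|\bigr)\le\ell e_r+\ell^4\le\ell^2N+\ell^4,
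\]
where the inner sum is over common neighbours.
By the Cauchy--Schwarz inequality,
\[
e_r\le\ell\sqrt{\Bigl(\frac{(N-r)^2}{2}+\ell N\Bigr)\Bigl(1+\frac N{\ell^2}\Bigr)}=\ell\Bigl(\frac{N-r}{\sqrt2}+o(N)\Bigr)
\]
uniformly in $r$.
Summing over $r=0,\ell,2\ell,\dots$ yields $|E(\Gamma)|\le(\sqrt2/8+o(1))N^2$, and all other parallelograms are missing.
\end{proof}

\begin{prop}\label{prop:up5}
If $k\ge5$, then $\Omega_k(N^{k-3})$ distance sets are missing.
\end{prop}

\begin{proof}
Choose integers $1\le x,\lambda\le N/8$, and a set $G$ consisting of $0$, $N-1$ and $k-5$ integers from the interval $(N/2,N-1)$.
Put
\[
P=x+\tr12_\lambda,\qquad Q=x+\tr13_\lambda,\qquad R=x+\tr23_\lambda.
\]
We have both $P+Q=P+R$ and $P\cup Q=P\cup R$, and hence
\begin{equation}\label{eq:pyramid}
(G\cup P)+(G\cup Q)=(G+G)\cup\bigl(G+(P\cup Q)\bigr)\cup(P+Q)=(G\cup P)+(G\cup R).
\end{equation}
The distance sets $G\cup P$, $G\cup Q$ and $G\cup R$ can only take position $1$, so one of them is missing.
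There are $\Omega_k(N^{k-3})$ choices of $(x,\lambda,G)$.
They give pairwise disjoint triples of distance sets, because the three smallest positive elements of such a set determine $x$, $\lambda$ and which of $P,Q,R$ was used.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Insert Propositions~\ref{prop:up3}, \ref{prop:up4} and~\ref{prop:up5} into Lemma~\ref{lem:missing}.
For $k\ge4$ the number of missing sets is at least of order $N^2$, which absorbs the term $N-k$.
\end{proof}

\section{Sumset Equalities for Near-Simplices}\label{sec:structure}

In this section $A,B,C,D$ are finite nonempty subsets of a finite-dimensional real vector space $V$, and we always assume that
\[
A+B=C+D.
\]
We write $U_A$ for the linear span of $A-A$, and $A\sim C$ if $A$ is a translate of $C$.
A \emph{dependence} of $A$ is a nonzero real vector $(\mu_a)_{a\in A}$ with $\sum\mu_a=0$ and $\sum\mu_aa=0$.

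\begin{defn}
The set $A$ is a \emph{simplex} if it has no dependence.
It is a \emph{near-simplex} if it has at most one dependence up to scalar multiples, that is, if $\dim U_A\ge|A|-2$.
\end{defn}

\begin{thm}\label{thm:structure}
Let $A,B,C,D$ be near-simplices of cardinality $k\ge3$, none of which is a parallelogram.
Then at least one of the following holds.
\begin{enumerate}
\item[(a)] $U_A=U_B=U_C=U_D$, and this space has dimension $k-2$.
\item[(b)] One of $A,B$ is a translate of one of $C,D$.
\end{enumerate}
\end{thm}

For $f\in V^*$, let $A^f$ be the set of points of $A$ at which $f$ is largest.
These sets are the \emph{faces} of $A$.
Every nonempty subset of a simplex is a face, and a nonzero vector is a difference of two points of a simplex in at most one way.
We will use three elementary facts; see~\cite{Grunbaum} for background on polytopes.

\begin{enumerate}
\item[(F1)] We have $A^f+B^f=C^f+D^f$ for every $f$.
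Comparing the maxima of $f$ shows that $\conv A=\conv C$ implies $\conv B=\conv D$.
\item[(F2)] For every face $F$ of $A$ there is an $f$ with $A^f=F$ and $U_{B^f},U_{C^f},U_{D^f}\subseteq U_F$.
Indeed, the $f$ with $A^f=F$ form a nonempty open subset of the annihilator $U_F^\perp$, so we can choose one that does not vanish on any vector of $B-B$, $C-C$ or $D-D$ outside $U_F$.
\item[(F3)] If $A,B,C,D$ have at most two points each and lie on parallel lines, then $A\sim C$ or $A\sim D$.
Indeed, for reals $0\le x\le y$ the set $\{0,x\}+\{0,y\}$ determines $x$ and $y$.
\end{enumerate}

We start with simplices.
The proof glues triangles along common sides, as in Shephard's criterion for the indecomposability of polytopes~\cite{Shephard}.

\begin{lem}\label{lem:simplex}
Suppose that $A,B,C,D$ all have cardinality $k\ge3$.
\begin{enumerate}
\item[(i)] If all four sets are simplices, then $A\sim C$ or $A\sim D$.
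\item[(ii)] If $A$ and $C$ are simplices and $U_A\not\subseteq U_D$, then $A\sim C$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T$ be a $3$-subset of $A$, chosen with $U_T\not\subseteq U_D$ in case (ii).
By (F1) and (F2) we have $T+B_0=C_0+D_0$, where $B_0,C_0,D_0$ are faces of $B,C,D$ parallel to the plane of $T$.
For a side $E$ of $T$, choose $g$ with $T^g=E$.
Then $E+B_0^g=C_0^g+D_0^g$, and these four sets lie on parallel lines.

In case (i), (F3) gives $E\sim C_0^g$ or $E\sim D_0^g$, and the same alternative holds for two of the three sides.
In case (ii), at least two sides have directions outside $U_D$.
For these, $D_0^g$ is a single point and $|C_0^g|\le2$, so $E\sim C_0^g$.
A triangle in a plane is determined up to translation by the lengths and outer normals of two of its sides.
Hence $T\sim C_0$ or $T\sim D_0$ in case (i), and $T\sim C_0$ in case (ii).

To finish (i), we show by induction that every $S\subseteq A$ with $|S|\ge3$ has a translate inside $C$ or inside $D$.
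If $|S|\ge4$, then two of the sets $S\setminus\{x\}$, $x\in S$, have translates inside the same simplex.
They share at least two points, so the two translation vectors agree, and this vector works for $S$.

To finish (ii), fix $x,y\in A$ with $x-y\notin U_D$.
Every $3$-subset $\{x,y,z\}$ of $A$ has a translate inside $C$.
The translation vector does not depend on $z$, since $x-y$ is a difference in $C$ in only one way.
\end{proof}

The next lemma shows why parallelograms are exceptional.

\begin{lem}\label{lem:span}
If $A$ is a near-simplex and not a parallelogram, then $U_A\subseteq U_C$ or $U_A\subseteq U_D$.
\end{lem}

\begin{proof}
By (F1) and (F2), the direction of every edge of the polytope $\conv A$ lies in $U_C\cup U_D$.
Suppose that the conclusion fails.
Then the vertices are not all congruent modulo $U_C$, nor all congruent modulo $U_D$.
Since a graph or its complement is connected, there are vertices $x,y$ with $x-y\notin U_C\cup U_D$.
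They are not adjacent, so the open segment between them meets the convex hull of the set $Z$ of the other vertices:
\begin{equation}\label{eq:radon}
\theta x+(1-\theta)y=\sum_{z\in Z}\mu_zz,\qquad0<\theta<1,\quad\mu_z\ge0,\quad\sum\mu_z=1.
\end{equation}
This is the only dependence of $A$.
In particular, all points of $A$ are vertices.
Any nonadjacent pair gives a dependence in the same way, and must therefore be the support of one side of \eqref{eq:radon}.
So there is at most one nonadjacent pair besides $\{x,y\}$, and it lies in $Z$.

Each $z\in Z$ is thus adjacent to both $x$ and $y$, and is of one of two kinds: either $z-x\in U_C$ and $z-y\in U_D$, or $z-x\in U_D$ and $z-y\in U_C$.
If only one kind occurs, then reducing \eqref{eq:radon} modulo $U_C$ gives $x-y\in U_C$, which is false.
If $z$ is of the first kind and $z'$ of the second, then $z-z'$ is congruent to $x-y$ modulo $U_C$ and to $y-x$ modulo $U_D$, so $z$ and $z'$ are not adjacent.
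There is only one such pair, whence $A=\{x,y,z,z'\}$ and $\dim U_A=2$.
Now $U_A\cap U_C$ and $U_A\cap U_D$ are distinct lines, and
\[
x-y=(x-z)+(z-y)=(z'-y)+(x-z')
\]
are two decompositions along them.
Hence $x-z=z'-y$ and $A$ is a parallelogram, a contradiction.
\end{proof}

\begin{lem}\label{lem:incomparable}
Under the hypotheses of Theorem~\ref{thm:structure}, suppose that $U_A=U_C$ and $U_B=U_D$, and that neither of these two spaces contains the other.
Then $A\sim C$ or $B\sim D$.
\end{lem}

\begin{proof}
Translating by the terms of one relation $a+b=c+d$, we may assume that all four sets contain $0$.
Let $W=U_A\cap U_B$.
For a coset $i$ of $W$ that meets $A$, call $A_i=A\cap i$ a \emph{fibre} of $A$, and similarly for the other sets.
Any relation $a+b=c+d$ gives $a-c=d-b\in W$.
Thus $A$ and $C$ meet the same cosets $i$, the sets $B$ and $D$ meet the same cosets $j$, and
\begin{equation}\label{eq:fibres}
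A_i+B_j=C_i+D_j\qquad\text{for all }i,j.
\end{equation}
Each set has at least two fibres, because $W$ is a proper subspace of both $U_A$ and $U_B$.

Consider the hyperplanes $u^\perp\subset V^*$, where $u$ runs over the nonzero differences within each of the four sets.
They divide $V^*$ into open chambers, and we call a common facet of two chambers a \emph{wall}.
For $f$ in a chamber, the fibres have unique maximizers $a_i(f),b_j(f),c_i(f),d_j(f)$, which depend only on the chamber.
By \eqref{eq:fibres}, the vector
\[
s(f)=a_i(f)-c_i(f)=d_j(f)-b_j(f)\in W
\]
is independent of $i$ and $j$.

\begin{claim}
The function $s$ is constant.
\end{claim}

\begin{proof}[Proof of the claim]
Let $f$ be in the relative interior of a wall in $u^\perp$.
The faces of the fibres determined by $f$ lie on lines parallel to $u$; let $\len$ denote their lengths in units of $u$.
When the wall is crossed towards the functionals that are positive on $u$, the value of $s$ jumps by $\rho u$, where
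\begin{equation}\label{eq:jump}
\rho=\len A_i^f-\len C_i^f=\len D_j^f-\len B_j^f\qquad\text{for all }i,j.
\end{equation}
Call the wall \emph{positive} if $\rho>0$ and \emph{negative} if $\rho<0$.
We must show that there are no such walls.
Exchanging $(A,B)$ with $(C,D)$ if necessary, suppose that $u^\perp$ contains a positive wall.

Then every fibre of $A$ contains a pair of points whose difference is parallel to $u$.
Two such pairs in different fibres give a dependence whose support is exactly these four points.
As $A$ has only one dependence, it has exactly two fibres, both are simplices, and the direction of $u$ is determined by them.
So all positive walls lie in $u^\perp$.
By the same argument for $C$, all negative walls lie in one hyperplane $v^\perp$, where we take $v=u$ if there are none.

Consequently $s$ is constant on each of the two or four regions cut out by $u^\perp$ and $v^\perp$.
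It follows that the jump is the same at all walls in $u^\perp$.
This is clear if there are two regions.
If there are four, then going once around them shows that the jumps at the two halves of $u^\perp$ differ by a multiple of $v$, and so they are equal.
Hence every wall in $u^\perp$ is positive.

Suppose that a fibre $A_i$ had a point $z$ besides its pair parallel to $u$.
Since $A_i$ is a simplex, some $f\in u^\perp$ has $A_i^f=\{z\}$, and we can perturb $f$ within $u^\perp$ into the relative interior of a wall.
By \eqref{eq:jump}, that wall would not be positive.
So $A$ consists of two pairs parallel to $u$, and therefore $k=4$ and $W=\R u$.

By \eqref{eq:jump}, each fibre of $D$ has at least two points, so $D$ also has exactly two fibres, both pairs.
If some $C_i$ were a single point, then \eqref{eq:fibres} would force both $B_j$ to be single points, contrary to $|B|=4$.
Likewise no $B_j$ is a single point, so all fibres are pairs.
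By \eqref{eq:jump}, $A_i$ is longer than $C_i$.
Hence (F3) gives $A_i\sim D_j$ for all $i,j$, and $A$ is a parallelogram, a contradiction.
\end{proof}

Replace $C$ and $D$ by $C+s$ and $D-s$.
This preserves \eqref{eq:fibres}, and now corresponding fibres have the same maximizer in every chamber.
Therefore $\conv A_i=\conv C_i$ and $\conv B_j=\conv D_j$ for all $i,j$.
We show that $A=C$ or $B=D$.
Otherwise there are $a\in A\setminus C$ and $b\in B\setminus D$.

The point $b$ is not a vertex of the convex hull of its fibre, so the dependence of $B$ is supported inside that fibre.
This implies
\begin{equation}\label{eq:indep}
U_{B_j}\cap U_{B_{j'}}=\{0\}\qquad\text{for }j\ne j',
\end{equation}
since a nonzero common vector would give a dependence whose support meets both fibres.

Let $A_i$ be the fibre of $a$, fix any $j$, and put $Y=U_{B_j}\subseteq W$.
The sets $B_j$ and $D_j$ lie in one and the same coset of $Y$.
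Intersecting \eqref{eq:fibres} with the coset $a+B_j+Y$ therefore gives
\[
\bigl(A\cap(a+Y)\bigr)+B_j=\bigl(C\cap(a+Y)\bigr)+D_j.
\]
By (F1), the sets $A\cap(a+Y)$ and $C\cap(a+Y)$ have the same convex hull.
Since $a\notin C$, the point $a$ is not a vertex of it, and so the dependence of $A$ is supported in $a+U_{B_j}$.
This holds for every $j$.
By \eqref{eq:indep} the support is contained in $\{a\}$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By symmetry we may assume that $U_A$ has the largest dimension among the four spaces.
By Lemma~\ref{lem:span} we may then also assume that $U_A=U_C$.

Suppose first that $U_B\subseteq U_A$.
Then also $U_D\subseteq U_A+U_B=U_A$.
If $\dim U_A=k-2$, we obtain (a).
Otherwise $A$ and $C$ are simplices.
If $U_B=U_D=U_A$, then all four sets are simplices and Lemma~\ref{lem:simplex}(i) gives (b).
If $U_D$ or $U_B$ is smaller, then Lemma~\ref{lem:simplex}(ii), applied to $A+B=C+D$ or to $C+D=A+B$ respectively, gives (b).

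Suppose now that $U_B\not\subseteq U_A$.
Lemma~\ref{lem:span} applied to $B$ gives $U_B\subseteq U_D$.
Then $U_D\not\subseteq U_A$, and the same lemma applied to $D$ gives $U_D=U_B$.
Finally, $U_A\not\subseteq U_B$ by the maximality of $\dim U_A$.
So Lemma~\ref{lem:incomparable} gives (b).
\end{proof}

\section{Lower Bounds for Sidon Systems}\label{sec:lower}

To apply Theorem~\ref{thm:structure}, we lift equalities between sets of integers to a vector space, in the spirit of the universal ambient group~\cite[Section~5.5]{TV}.

Fix $k\ge3$, and identify a distance set $\{0=a_0<a_1<\dots<a_{k-1}\}$ with the vector $(a_1,\dots,a_{k-1})$.
An equality $A+B=C+D$ between distance sets is then a point of $(\R^{k-1})^4$.
Its \emph{pattern} is the linear subspace $L$ defined by all the equations $a_i+b_j=c_l+d_m$, $0\le i,j,l,m<k$, that this point satisfies.
Taking all $N$ together, there are only finitely many patterns.

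The coordinate functions on $L$ in each of the four blocks, together with $0$, form sets $\hat A,\hat B,\hat C,\hat D\subset L^*$.
Evaluation at the given point is linear and maps them bijectively onto $A,B,C,D$.
By the definition of $L$,
\[
\hat A+\hat B=\hat C+\hat D.
\]
Moreover, $\dim U_{\hat A}$ is the dimension of the projection of $L$ onto the first block, and similarly for the other sets.

Consider the finite collection of subspaces of $\R^{k-1}$ consisting of $\R^{k-1}$ and the block projections of all patterns.
The \emph{rank} of a distance set is the least dimension of a subspace in this collection that contains it.
Thus $\dim U_{\hat A}$ is at least the rank of $A$.
An affine subspace of dimension $r$ contains at most $N^r$ points of $[N]^{k-1}$, and no linear subspace lies in a hyperplane $a_{k-1}=w$ with $w\ne0$.
Therefore
\begin{equation}\label{eq:count}
\text{$\calD$ has $O_k(N^r)$ sets of rank at most $r$, and $O_k(N^{r-1})$ of them have a given maximum.}
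\end{equation}

Call a distance set \emph{good} if it has rank at least $k-2$ and is not a parallelogram.
The lifts of an equality between good sets satisfy the hypotheses of Theorem~\ref{thm:structure}.
Introduce a variable $t_A$ for every good set $A$.
A \emph{constraint} is a linear form $t_A+t_B-t_C-t_D$, where $A+B=C+D$ is a nontrivial equality between good sets.
It is not the zero form, and we say that it \emph{involves} the sets whose variables have a nonzero coefficient.
Many equalities may give the same constraint.

\begin{lem}\label{lem:degree}
There is a constant $K=K(k)$ such that every good set is involved in at most $K$ constraints.
Sets of rank $k-1$ are involved in none.
\end{lem}

\begin{proof}
Consider a nontrivial equality between good sets, with pattern $L$, and apply Theorem~\ref{thm:structure} to the lifts.
The lifts depend only on $L$.

In case (a), all four sets have rank $k-2$.
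The coordinate functions of any one block span $L^*$, so that on $L$ this block determines the other three.

In case (b), say $\hat A\sim\hat C$.
Then $A\sim C$, so $A=C$, and the constraint is $t_B-t_D$ with $B\ne D$.
By (F1), the convex hulls of $\hat B$ and $\hat D$ are translates of each other, so $U_{\hat B}=U_{\hat D}$.
Hence on $L$ each of the blocks $B$ and $D$ determines the other.
If $U_{\hat B}$ had dimension $k-1$, then $\hat B$ and $\hat D$ would be the vertex sets of their convex hulls, giving $\hat B\sim\hat D$ and $B=D$.
So $B$ and $D$ have rank $k-2$.

In both cases, a constraint involving a given set is determined by the pattern and by the block which that set occupies.
We may take $K$ to be four times the number of patterns.
\end{proof}

We now give the constructions, starting with $k=3$.
As in the extremal family for $k=2$ in~\cite{CSW}, some distance sets are placed at both ends of $[N]$.

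\begin{prop}\label{prop:low3}
For large $N$ we have $F_3(N)\ge\binom{N-1}2+N-3-\varepsilon(N)$.
\end{prop}

\begin{proof}
For $k=3$ all distance sets are good.
Every nontrivial equality between them is the dilate, by a positive integer $\lambda$, of an equality from a fixed finite list.
Indeed, in case (a) of Theorem~\ref{thm:structure} the pattern is a line, and in case (b) Lemma~\ref{lem:common} applies.
(This fact is also proved in~\cite[Appendix~A]{CSW}.)
So there is a constant $M$ such that all elements in the list are at most $M$, and every distance set occurs in at most $M$ nontrivial equalities.

Let $E_w=\{0,1,w\}$ for $2\le w\le N-1$.
Call any other distance set \emph{tight} if it has at most $16M$ available positions, and \emph{loose} otherwise.
A nontrivial equality containing a tight set has $\lambda\ge(N-16M)/M>16M$.
It therefore contains no $E_w$, and all its tight sets have the same maximum.

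Give $E_w$ the positions $1$ and $N-w$, which are different for $N-3$ values of $w$.
Every other set that we keep will get one position.
From each cluster $\calG_{m,\lambda}$ of tight sets, discard $\max(0,|\calG_{m,\lambda}|-(N-m\lambda))$ members and give distinct positions to the rest.
Exactly $\varepsilon(N)$ sets are discarded.
The remaining tight sets get position $1$.

Whatever positions the loose sets receive, a trivial equality of distance sets causes no violation of the Sidon property.
Indeed, suppose that $A=C$, $B=D$ and $a-c=d-b\ne0$ in \eqref{eq:split}.
The gaps $N-1-w$ are distinct, so $A=B=E_w$ for some $w$, and then $a=d$ and $b=c$.

Now consider a nontrivial equality $A+B=C+D$ between kept sets.
Choosing a position for each occurrence of a set $E_w$, we obtain at most $16$ expressions $a+b-c-d$ that must not vanish.
They are affine functions of the positions of the loose sets, and we check that none is identically zero.

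Suppose that the two sides have no set in common.
If a loose set occurs, its position has a nonzero coefficient.
Otherwise the four sets are all of the form $E_w$, or all tight with the same maximum.
Neither is possible.
For $w\le w'$, the two largest elements of $E_w+E_{w'}$ are $w+w'$ and $w'+1$, which determine $w$ and $w'$.
For $0<x\le y<w$, the set $\{0,x,w\}+\{0,y,w\}$ has least positive element $x$ and second largest element $w+y$, which determine $x$ and $y$.

Suppose instead that $A=C$.
By Lemma~\ref{lem:common}, $B$ and $D$ are distinct members of one cluster, so one of them, say $D$, is not an $E_w$.
If $D$ is loose, its position has coefficient $-1$.
If $D$ is tight, then so is $B$, and $A$ has only one position.
The expression is then $b-d$, which is nonzero by construction.

Finally, place the loose sets one at a time.
Each nonconstant expression forbids at most one position of the last set on which it depends.
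So at most $16M$ positions are forbidden at each step, and a choice remains.
By \eqref{eq:split}, we obtain a Sidon system of the required size.
\end{proof}

\begin{prop}\label{prop:low4}
We have $F_4(N)\ge\binom{N-1}3-N^2/4-O(N)$, and $F_k(N)\ge\binom{N-1}{k-1}-O_k(N^{k-3})$ for $k\ge5$.
\end{prop}

\begin{proof}
Let $K$ be as in Lemma~\ref{lem:degree}.
Discard from $\calD$ the sets that are not good, and the sets of rank $k-2$ whose maximum is at least $N-K$.
By \eqref{eq:count}, this removes $O_k(N^{k-3})$ sets, in addition to the $N^2/4+O(N)$ parallelograms when $k=4$.

Give one position to each remaining set, one set at a time, so that no constraint involving only remaining sets vanishes.
Such a constraint forbids at most one position of the last set that it involves.
By Lemma~\ref{lem:degree}, nothing is forbidden for a set of rank $k-1$.
A remaining set of rank $k-2$ has more than $K$ positions, of which at most $K$ are forbidden.
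The process can therefore be completed, and by \eqref{eq:split} the resulting translates form a Sidon system.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The value of $F_3(N)$ follows from Proposition~\ref{prop:low3} and Theorem~\ref{thm:upper}.
The other two statements are Proposition~\ref{prop:low4}.
\end{proof}

\section{Concluding remarks}\label{sec:final}

\subsection{The constant in the second term}

For $k\ge4$ we have determined the order of $\binom{N-1}{k-1}-F_k(N)$, but not its leading constant, and we do not know that such a constant exists.
For $k=4$ it would lie between $(2-\sqrt2)/8$ and $1/4$.
By the proof of Proposition~\ref{prop:low4}, all but $O(N)$ of the $4$-element distance sets other than parallelograms can be present at once.
The natural next step is therefore to find how many parallelograms a Sidon system can contain.

\subsection{Sets with a common minimum}

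The use of different positions is essential.
Let $k\ge4$, and in \eqref{eq:pyramid} let $G$ consist of $0$ and any $k-4$ integers from $(N/2,N)$.
This gives $\Omega_k(N^{k-2})$ disjoint triples of distance sets, none of which can be fully present at a common position.
Hence a Sidon system whose members all have the same minimum has at most $\binom{N-1}{k-1}-\Omega_k(N^{k-2})$ members.

\subsection{$h$-fold sumsets}

A family is a \emph{$B_h[1]$ system} if different multisets of $h$ members have different sumsets~\cite{CSW}.
The error term $N^{k-3}$ turns out to be special to $h=2$.

\begin{prop}
For $h\ge3$, $k\ge4$ and large $N$, a $B_h[1]$ system of $k$-subsets of $[N]$ has at most $\binom{N-1}{k-1}-\Omega_k(N^{k-2})$ members.
\end{prop}

\begin{proof}
Adding copies of one member to both sides of an equality shows that the family is a $B_3[1]$ system and a Sidon system.
For each present distance set $A$, fix one of its positions $t(A)$.
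Choose an integer $u\in[0.32N,0.33N]$ and a set $G$ of $k-4$ integers in $(0,u/2)$.
For integers $v,z\in(u/2,u)$, put
\[
A_v=\{0,u,v,u+v\}\cup G,\quad B_z=\{0,u,3u,z\}\cup(G+u),\quad D_z=\{0,2u,3u,z\}\cup(G+u).
\]
Using $g+u=0+(g+u)$ and $g+2u=u+(g+u)$ for $g\in G$, we see that $A_v+u\subseteq A_v+D_z$ and $A_v+2u\subseteq A_v+B_z$.
Hence $A_v+B_z=A_v+D_z$ for all $v,z$, and so
\[
A_v+B_z+D_{z'}=A_v+D_z+B_{z'}.
\]
If some $A_v$ is present, then the differences $t(B_z)-t(D_z)$ must be distinct over all $z$ for which both sets are present.
Positions of these sets are at most $0.04N$, so there are at most $0.08N$ such $z$.
Each of $v$ and $z$ takes at least $0.16N-1$ values.
Thus, whether or not some $A_v$ is present, at least $0.08N-1$ of the sets $A_v,B_z,D_z$ are missing.

Each of these sets determines $(u,G)$, and there are $\Omega_k(N^{k-3})$ choices of this pair.
Lemma~\ref{lem:missing} now gives the bound.
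\end{proof}

\appendix
\section{Equalities of $3$-Sets with a Common Summand}\label{sec:app}

The following lemma agrees with the table of equalities in~\cite[Section~4]{CSW}.
We give a direct proof because the value of $\varepsilon(N)$ depends on it.

\begin{lem}\label{lem:common}
Let $A,B,D$ be distance sets of cardinality $3$ with $A+B=A+D$ and $B\ne D$.
Then $B$ and $D$ belong to the same cluster $\calG_{m,\lambda}$, and $A$ is one of $\tr12_\lambda$, $\tr13_\lambda$, $\tr23_\lambda$.
\end{lem}

\begin{proof}
The sets $B$ and $D$ have the same maximum.
Write $A=\{0<p<q\}$, $B=\{0<b<w\}$ and $D=\{0<d<w\}$, with $b<d$.
From $b\in A+D$ we get $b\in\{p,q\}$.
Reflecting all three sets, we get $w-d\in\{q-p,q\}$.

\smallskip
\textbf{Case a) $b=q$.}
The least element above $q$ is $d$ in $A+D$ and $\min(q+p,w)$ in $A+B$.
So $d=q+p$ and $w\in\{2q,2q+p\}$.
The element $d+p$ of $A+B$ lies strictly between $q+p$ and $w+p$, so it equals $2q$ or $w$.
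This forces $q=2p$, and $(b,d,w)$ is $(2p,3p,4p)$ or $(2p,3p,5p)$.

\smallskip
\textbf{Case b) $w-d=q$.}
This is the reflection of Case a).
So $q=2p$, and $(b,d,w)$ is $(p,2p,4p)$ or $(2p,3p,5p)$.

\smallskip
\textbf{Case c) $b=p$ and $w=d+q-p$.}
Here $A+B=\{0,p,q,2p,p+q\}\cup(A+w)$.
If $q=2p$, then $d\in A+B$ and $p<d<w$ show that $(b,d,w)$ is $(p,2p,3p)$ or $(p,3p,4p)$.

Let $q\ne2p$.
The element $2p$ of $A+D$ is smaller than $d+p$ and is not in $A$, so it equals $d$ or $w$.
Hence $d\in\{2p,3p-q\}$.
The element $d+p$ of $A+B$ lies strictly between $2p$ and $w+p$ and differs from $w$, so it equals $q$ or $p+q$.
Hence $d\in\{q-p,q\}$.
Two of the four combinations give $q=2p$.
The other two give $q=3p$ with $(b,d,w)=(p,2p,4p)$, and $(p,q)=(2\lambda,3\lambda)$ with $(b,d,w)=(2\lambda,3\lambda,4\lambda)$.
\end{proof}

\end{document}
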